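\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\Des}{\mathsf{Des}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\maj}{\mathsf{maj}}
\newcommand{\Maj}{\mathsf{Maj}}
\newcommand{\comaj}{\mathsf{comaj}}
\newcommand{\fmaj}{\mathsf{fmaj}}
\newcommand{\col}{\mathsf{col}}

\title[Major Indices on Finite Coxeter Groups]{Major Indices and Signed Mahonians on\\ Parabolic Quotients of Finite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define a major index on every finite Coxeter group by a single rule, which gives MacMahon's statistic on the symmetric group. An explicit bijection shows that it is equidistributed with length on every parabolic quotient. This extends the Foata--Sch\"utzenberger theorem on descent classes to all types, and the signed Mahonian polynomial of the group factors for each one-dimensional character. We then determine how far the insertion lemma extends. Among the irreducible groups of rank at least three, only those of types $A$ and $B$ have a statistic with both an insertion lemma and a factorization in the manner of Adin and Roichman. In type $E$ the insertion lemma alone is impossible. Finally, on the symmetric group the insertion lemma characterizes the major index up to symmetry. A characterization of the flag major index of colored permutations follows.
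\end{abstract}

\maketitle

\section{Introduction}
MacMahon \cite{MacMahon} proved that the major index and the inversion number are equidistributed on the rearrangements of any word, that is, on every parabolic quotient of the symmetric group $S_n$. In the form given by Foata and Sch\"utzenberger \cite{FS}, for every set $D$,
\begin{equation}\label{eqn:FS}
\sum_{\Des(\sigma^{-1})=D}q^{\maj(\sigma)}=\sum_{\Des(\sigma^{-1})=D}q^{\inv(\sigma)}.
\end{equation}
The major index also has a property that the inversion number lacks. Let $\alpha$ be any word of $k$ distinct letters from $\{1,\dots,n\}$, and let $S_n(\alpha)$ be the set of permutations having $\alpha$ as a subsequence. Then
\begin{equation}\label{eqn:insertion}
\sum_{\sigma\in S_n(\alpha)}q^{\maj(\sigma)}=q^{\maj(\alpha)}[k+1]_q[k+2]_q\cdots[n]_q,
\end{equation}
where $[k]_q=1+q+\cdots+q^{k-1}$. This is a case of Stanley's shuffle theorem \cite{Stanley}, and it is the iterated form of the \emph{insertion lemma} of Han \cite{Han-thesis} and Haglund, Loehr and Remmel \cite[Corollary 4.2]{HLR}. A third classical identity is the \emph{signed Mahonian} formula of Gessel and Simion (see \cite{Wachs,AGR}),
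\begin{equation}\label{eqn:GS}
\sum_{\sigma\in S_n}(-1)^{\inv(\sigma)}q^{\maj(\sigma)}=[1]_q[2]_{-q}\cdots[n]_{(-1)^{n-1}q}.
\end{equation}

In the early 1990s Foata raised the problem of extending the major index and its identities to other groups (see the account in \cite{SAR}). Adin and Roichman \cite{AR} introduced the \emph{flag major index} on the colored permutation groups $G_{r,n}=\mathbb Z_r\wr S_n$, which include the signed permutation groups $B_n$. They defined it by factoring an element along a chain of subgroups. Analogues were found for $D_n$ \cite{BC} and for the complex reflection groups $G(r,p,n)$ \cite{BaBi,SAR}. Versions of (\ref{eqn:FS}) were proved for $B_n$ by Adin, Brenti and Roichman \cite{ABR}, and for $B_n$ and $D_n$ by Biagioli \cite{Biagioli}.

Caselli \cite{Caselli} extended (\ref{eqn:GS}) to the quotient of $S_n$ by $S_k$. Eu, Fu and Lo \cite{EFL} obtained signed product formulas on quotients of $G_{r,n}$ from the colored form of (\ref{eqn:insertion}) and a signed variant of it. For later work on signed Mahonians, see \cite{JZ,Zeng}. All of these major indices are defined family by family. We know of no earlier definition, stated in terms of the Coxeter system alone, that gives $\maj$ on $S_n$ and satisfies (\ref{eqn:FS}) in every type.

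This paper takes up Foata's problem for all finite Coxeter groups. We give such a definition, and we prove that (\ref{eqn:FS}) holds and that the signed Mahonian factors in every type (Theorems \ref{thm:FS} and \ref{thm:signed}). For (\ref{eqn:insertion}) the answer is different. No choice of statistic extends it to type $E$, and in its full strength it characterizes both the symmetric group and the major index (Theorems \ref{thm:AB} and \ref{thm:rigid}).

\section{Preliminaries and Main Results}
Let $[n]:=\{1,\dots,n\}$. For a word $w=(w_1,\dots,w_n)$ of distinct integers, let $\Des(w):=\{i:w_i>w_{i+1}\}$, $\des(w):=|\Des(w)|$, and
\[
\maj(w):=\sum_{i\in\Des(w)}i,\qquad \comaj(w):=\sum_{i\in\Des(w)}(n-i).
\]
Permutations are composed as functions.

\subsection{Finite Coxeter groups.}
We refer to \cite{BB,Humphreys} for the facts in this subsection. Let $(W,S)$ be a finite Coxeter system of rank $m$, with identity $e$, length function $\ell$ and longest element $w_0$. Put $N:=\ell(w_0)$ and $W(q):=\sum_{w}q^{\ell(w)}$. A statistic $f:W\to\{0,1,2,\dots\}$ is \emph{Mahonian} if $\sum_w q^{f(w)}=W(q)$.

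Let $\Phi$ be the root system, with simple roots $\alpha_s$ $(s\in S)$. For $R\subseteq\Phi$, let $R^+$ be the set of positive roots in $R$. The \emph{inversion set} and the set of \emph{left descents} of $w$ are
\[
\Inv(w):=\{\beta\in\Phi^+:w^{-1}\beta<0\},\qquad D_L(w):=\{s\in S:\alpha_s\in\Inv(w)\}.
\]
For $K\subseteq S$, the subgroup $W_K=\langle K\rangle$ has root system $\Phi_K$ and longest element $w_K$. Its \emph{parabolic quotient} is ${}^KW:=\{w:D_L(w)\cap K=\emptyset\}$, whose unique longest element is $w_Kw_0$. Every $w$ is uniquely a product $ay$ with $a\in W_K$ and $y\in{}^KW$. In this product the lengths add, and $D_L(w)\cap K=D_L(a)$.

A \emph{parabolic subgroup} is a conjugate $U$ of some $W_K$. We write $\Phi_U$ for its root system and put $U(q):=W_K(q)$. The quotient $W(q)/U(q)$ is a palindromic polynomial of the form
\begin{equation}\label{eqn:quotient}
W(q)/U(q)=1+(m-|K|)q+\cdots+q^{N-\ell(w_K)}.
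\end{equation}

\subsection{Main results.}
Number the generators $s_1,\dots,s_m$ in any order, and let $W_i:=\langle s_1,\dots,s_i\rangle$, with $W_0=\{e\}$.

\begin{defi}\label{def:Maj}{\rm
In each left coset of $W_{i-1}$ in $W_i$, choose \emph{the longest element among those with the fewest left descents}. It is unique by Lemma \ref{lem:descents}. Let $T_i$ be the set of chosen elements. For $\tau\in T_i$, let $\kappa(\tau)$ be the least length of an element of $\tau W_{i-1}$. Every $w\in W$ is uniquely a product $\tau_m\cdots\tau_1$ with $\tau_i\in T_i$, and the \emph{major index} of $w$ is
\[
\Maj(w):=\kappa(\tau_m)+\cdots+\kappa(\tau_1).
\]
}
\end{defi}

If the word ``longest'' is replaced by ``shortest'', the same rule gives $\ell(w)$.

\begin{thm}\label{thm:FS} The following statements hold.
\begin{enumerate}
\item If $W=S_n$ and $s_i=(i,i+1)$, then $\Maj=\maj$.
\item For every finite Coxeter system and every numbering of $S$, there is an explicit bijection $\Psi:W\to W$ such that
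\[
\ell(\Psi(w))=\Maj(w)\qquad\text{and}\qquad D_L(\Psi(w))=D_L(w).
\]
In particular, for every $K\subseteq S$,
\[
\sum_{w\in{}^KW}q^{\Maj(w)}=\frac{W(q)}{W_K(q)}.
\]
\end{enumerate}
\end{thm}

The signed Mahonian factors on $W$ and on its quotients by the subgroups $W_k$. On an arbitrary parabolic quotient it satisfies a recurrence.

\begin{thm}\label{thm:signed} Let $\chi$ be a one-dimensional character of $W$.
\begin{enumerate}
\item For $0\le k<m$, the set $C_k:=T_m\cdots T_{k+1}$ is a system of representatives of the left cosets of $W_k$, and
\[
\sum_{w\in C_k}\chi(w)q^{\Maj(w)}=\prod_{i=k+1}^m\Big(\sum_{\tau\in T_i}\chi(\tau)q^{\kappa(\tau)}\Big).
\]
\item Let $M_W(K):=\sum_{w\in{}^KW}\chi(w)q^{\Maj(w)}$ and $J:=S\setminus\{s_m\}$. For every $K\subseteq S$,
\[
M_W(K)=\sum_{\tau\in T_m\cap\,{}^KW}\chi(\tau)q^{\kappa(\tau)}\,M_{W_J}(\tau^{-1}K\tau\cap J).
\]
\end{enumerate}
\end{thm}

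For $W=S_n$, $k=0$ and the sign character, (i) is the formula (\ref{eqn:GS}). We next formulate the insertion lemma and the Adin--Roichman factorization for an arbitrary statistic.

\begin{defi}\label{def:compatible}{\rm
Let $U$ be a parabolic subgroup. Two elements $v,w$ lie in the same \emph{$U$-class} if $\Inv(v)\cap\Phi_U=\Inv(w)\cap\Phi_U$. A Mahonian statistic $f$ is \emph{compatible with $U$} if for every $U$-class $X$ there is an integer $f_U(X)$ such that
\begin{equation}\label{eqn:compatible}
\sum_{w\in X}q^{f(w)}=q^{f_U(X)}\,\frac{W(q)}{U(q)}.
\end{equation}
The statistic $f$ is \emph{additive} if, for $1\le i\le m$, there are a system $A_i$ of representatives of the left cosets of $W_{i-1}$ in $W_i$ and a weight function $\kappa_i$ on $A_i$ such that
\[
\sum_{a\in A_i}q^{\kappa_i(a)}=\frac{W_i(q)}{W_{i-1}(q)},\qquad f(a_m\cdots a_1)=\sum_{i=1}^m\kappa_i(a_i)\quad(a_i\in A_i).
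\]
}
\end{defi}

Geometrically, a $U$-class consists of the chambers of $W$ that lie in one chamber of $U$. Hence the $U$-classes are indexed by the elements of $U$, and each is a system of coset representatives of $U$. If $U\subseteq S_n$ is the symmetric group of a set $A\subseteq[n]$, the $U$-classes are the sets $S_n(\alpha)$ for the orderings $\alpha$ of $A$. In this case (\ref{eqn:compatible}) has the form (\ref{eqn:insertion}).

Both $\maj$ on $S_n$ and the flag major index on $B_n$ are additive and compatible with all conjugates of all the $W_i$. Beyond rank two, no other irreducible group has such a statistic.

\begin{thm}\label{thm:AB} Let $W$ be irreducible of rank $m\ge3$.
\begin{enumerate}
\item There are a numbering of $S$ and an additive statistic compatible with all conjugates of $W_1,\dots,W_m$ if and only if $W$ is of type $A$ or $B$.
\item Let $W$ be of type $E_6$, $E_7$ or $E_8$, with any numbering of $S$. Then no Mahonian statistic, additive or not, is compatible with all conjugates of $W_1$ and $W_2$.
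\end{enumerate}
\end{thm}

Identity (\ref{eqn:insertion}) says that $\maj$ is compatible with every irreducible parabolic subgroup of $S_n$. Our last theorem is the converse. It makes no assumption on the form of the statistic.

\begin{thm}\label{thm:rigid} Let $W$ be irreducible of rank $m\ge 3$, and let $f$ be a Mahonian statistic on $W$. Then $f$ is compatible with every irreducible parabolic subgroup if and only if $W=S_{m+1}$ and, for some $g\in W$, the statistic $w\mapsto f(gw)$ is $\maj$ or $\comaj$.
\end{thm}

Theorems \ref{thm:FS} and \ref{thm:signed} are proved in Section 3, Theorem \ref{thm:AB} in Section 4, and Theorem \ref{thm:rigid} in Section 5. Section 6 gives the consequences for colored permutation groups. Section 7 describes some variants and what is left open.

\section{Proofs of Theorems \ref{thm:FS} and \ref{thm:signed}}
Throughout this section $J=S\setminus\{s_m\}$. By Definition \ref{def:Maj},
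\begin{equation}\label{eqn:recursion}
\Maj(\tau v)=\kappa(\tau)+\Maj(v)\qquad(\tau\in T_m,\ v\in W_J).
\end{equation}
For $S_n$, this will turn out to be the known recursion that rotates the alphabet until the last letter is the largest; see \cite{Han-Z,AR,AGR}. In general the rotations are replaced by the elements $w_Jw_I$, which carry simple roots to simple roots. These elements were used by Howlett \cite{Howlett} and Deodhar \cite{Deodhar} to study conjugacy and normalizers of parabolic subgroups.

\subsection{Descents in a coset.}
Fix a left coset of $W_J$, and let $d$ be its shortest element, so that $d\Phi_J^+\subseteq\Phi^+$. Let
\[
I:=\{t\in J: d\alpha_t\text{ is a simple root}\}.
\]
The first assertion below is a form of a well-known lemma of Deodhar.

\begin{lem}\label{lem:descents} For every $u\in W_J$, we have the disjoint union
\[
D_L(du)=D_L(d)\sqcup d\big(D_L(u)\cap I\big)d^{-1}.
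\]
Hence $\tau=d\,w_Iw_J$ is the unique longest element of $dW_J$ among those with the fewest left descents, and $D_L(\tau)=D_L(d)$.
\end{lem}

\begin{proof} Let $s\in S$ and $\beta=d^{-1}\alpha_s$. Then $s\in D_L(du)$ if and only if $u^{-1}\beta<0$. If $\beta\notin\Phi_J$, then $u^{-1}\beta$ has the sign of $\beta$, so $s\in D_L(du)$ if and only if $s\in D_L(d)$.

Suppose $\beta\in\Phi_J$. Since $d\beta>0$, we have $\beta>0$, and so $s\notin D_L(d)$. Write $\beta=\sum_{t\in J}c_t\alpha_t$ with $c_t\ge0$. Then $\alpha_s=\sum_t c_t\,d\alpha_t$ is a nonnegative combination of positive roots. As $\alpha_s$ is simple, $d\alpha_t=\alpha_s$ whenever $c_t>0$. Thus $\beta=\alpha_t$ and $s=dtd^{-1}$ for some $t\in I$, and $s\in D_L(du)$ if and only if $t\in D_L(u)$. This proves the formula.

The elements of $dW_J$ with the fewest left descents are therefore the $du$ with $u\in{}^I(W_J)$. Since $\ell(du)=\ell(d)+\ell(u)$, the longest of them is $dw_Iw_J$.
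\end{proof}

Conjugation by $w_I$ permutes $I$, and conjugation by $w_J$ permutes $J$. For $t\in I$, put
\[
t^\sharp:=w_Jw_I\,t\,w_Iw_J\in J,\qquad\text{so that}\qquad w_Jw_I\alpha_t=\alpha_{t^\sharp}.
\]
Define $\theta_I:W_J\to W_J$ as follows. Given $z\in W_J$, factor $w_Jzw_J=ay$ with $a\in W_I$ and $y\in{}^I(W_J)$, and set
\[
\theta_I(z):=(w_Iaw_I)\,y.
\]

\begin{lem}\label{lem:theta} The map $\theta_I$ is a length-preserving bijection. For $v,z\in W_J$ and $t\in I$, the following statements hold.
\begin{enumerate}
\item $t\in D_L(w_Iw_Jv)$ if and only if $t^\sharp\in D_L(v)$.
\item $t\in D_L(\theta_I(z))$ if and only if $t^\sharp\in D_L(z)$.
\end{enumerate}
\end{lem}

\begin{proof} The maps $z\mapsto w_Jzw_J$ and $ay\mapsto(w_Iaw_I)y$ are length-preserving bijections, and $\theta_I$ is their composite. Assertion (i) follows from $(w_Iw_Jv)^{-1}\alpha_t=v^{-1}\alpha_{t^\sharp}$. For (ii), we have
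\begin{align*}
t\in D_L(\theta_I(z))&\iff t\in D_L(w_Iaw_I)\iff w_Itw_I\in D_L(a)\\
&\iff w_Itw_I\in D_L(w_Jzw_J)\iff t^\sharp\in D_L(z).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:FS}.}
(i) Here $W_J=S_{n-1}$, and a left coset consists of the permutations with a given last letter $j$. Its shortest element $d$ lists the other letters increasingly, and $\ell(d)=n-j$. We have $I=J\setminus\{s_{j-1}\}$ if $1<j<n$, and $I=J$ otherwise. Lemma \ref{lem:descents} gives
\begin{equation}\label{eqn:cycle}
\tau=(j+1,\dots,n,1,\dots,j),\qquad\kappa(\tau)=n-j.
\end{equation}
Let $w$ have last letter $j$. Then $v=\tau^{-1}w$ is obtained from $w$ in $n-j$ steps, each of which adds $1$ modulo $n$ to all the letters. Before each step, the letter $n$ is in some position $p<n$. The step turns this letter into $1$. It removes the descent at $p$, creates a descent at $p-1$ if $p>1$, and changes no other descent. So each step lowers $\maj$ by one, and $\maj(w)=n-j+\maj(v)$. Since $v$ ends with $n$, its major index is that of its first $n-1$ letters. The assertion follows from (\ref{eqn:recursion}) by induction on $n$.

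(ii) We use induction on $m$, the case $m=0$ being trivial. Suppose that $\Psi$ has been defined on $W_J$. On the coset $dW_J=\tau W_J$, define
\begin{equation}\label{eqn:Psi}
\Psi(\tau v):=d\,\theta_I(\Psi(v))\qquad(v\in W_J).
\end{equation}
This is a bijection of the coset onto itself, and
\[
\ell(\Psi(\tau v))=\ell(d)+\ell(\Psi(v))=\kappa(\tau)+\Maj(v)=\Maj(\tau v).
\]
Since $D_L(\Psi(v))=D_L(v)$, Lemma \ref{lem:theta} shows that $w_Iw_Jv$ and $\theta_I(\Psi(v))$ have the same left descents in $I$. By Lemma \ref{lem:descents}, the elements $\tau v=d(w_Iw_Jv)$ and $\Psi(\tau v)$ have the same left descents. In particular $\Psi$ permutes each set ${}^KW$, on which the distribution of $\ell$ is $W(q)/W_K(q)$.
\qed

\medskip
For example, let $W=B_n$, numbered so that $W_i=B_i$. Suppose the last letter of $w$ is $\pm j$, with $j>0$. Then $\kappa(\tau)=n-j$ if this letter is positive, and $\kappa(\tau)=n+j-1$ otherwise. To obtain $v$, delete the last letter and reduce the absolute values to $1,\dots,n-1$. Then replace each letter $\pm x$ with $x\ge j$ by $\mp(n-1+j-x)$. Thus $(-3,1,2)$ leads to $(2,1)$ and then to $(-1)$, and $\Maj(-3,1,2)=1+1+1=3$.

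\subsection{Proof of Theorem \ref{thm:signed}.}
Each $T_i$ contains $e$, and $\kappa(e)=0$. So (i) follows from Definition \ref{def:Maj} and the multiplicativity of $\chi$.

For (ii), Lemmas \ref{lem:descents} and \ref{lem:theta}(i) show that $\tau v\in{}^KW$ if and only if $\tau\in{}^KW$ and $D_L(v)$ is disjoint from
\[
K':=\{t^\sharp:t\in I,\ dtd^{-1}\in K\}.
\]
Since $t^\sharp=\tau^{-1}(dtd^{-1})\tau$, we have $K'\subseteq\tau^{-1}K\tau\cap J$. Conversely, let $s\in K$ and $\tau^{-1}s\tau\in J$. Then $d^{-1}\alpha_s\in\Phi_J$, so $s\in dId^{-1}$ by the proof of Lemma \ref{lem:descents}. Hence $K'=\tau^{-1}K\tau\cap J$, and (ii) follows from (\ref{eqn:recursion}).
\qed

\section{Proof of Theorem \ref{thm:AB}}
We begin with two observations about Definition \ref{def:compatible}. First, left multiplication by $g$ takes the $U$-classes to the $gUg^{-1}$-classes. Hence compatibility with a conjugacy class of subgroups is preserved when $f$ is replaced by $w\mapsto f(gw)$. We may therefore assume that $f(e)=0$.

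Second, compatibility is inherited. Summing (\ref{eqn:compatible}) over all $U$-classes shows that $f_U$ is a Mahonian statistic on $U$. Suppose $f$ is also compatible with a parabolic subgroup $U'\subseteq U$. Summing (\ref{eqn:compatible}) over the $U$-classes inside one $U'$-class shows that
\begin{equation}\label{eqn:inherit}
f_U\text{ is compatible with }U',\qquad (f_U)_{U'}=f_{U'}.
\end{equation}

\subsection{Two labelings of the roots.}
Let $f$ be Mahonian with $f(e)=0$. Let $R\subseteq\Phi$ be a $W$-stable set such that $f$ is compatible with every rank one parabolic subgroup whose roots lie in $R$. For $\beta\in R^+$, this means that
\begin{equation}\label{eqn:halves}
\sum_{w:\ \beta\notin\Inv(w)}q^{f(w)}=\frac{W(q)}{1+q},\qquad
\sum_{w:\ \beta\in\Inv(w)}q^{f(w)}=\frac{qW(q)}{1+q}.
\end{equation}
By (\ref{eqn:quotient}) and (\ref{eqn:halves}), the following definition makes sense.

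\begin{defi}{\rm For $\beta\in R^+$, let $\lambda(\beta)$ be the unique $p\in W$ with $f(p)=1$ and $\beta\in\Inv(p)$. Let $\lambda^*(\beta)$ be the unique $p\in W$ with $f(p)=N-1$ and $\beta\notin\Inv(p)$.}
\end{defi}

When $R=\Phi$, each labeling partitions $\Phi^+$ into inversion sets. Such partitions were studied for another purpose in \cite{Dewji}. Our obstructions come from comparing the two labelings.

\begin{lem}\label{lem:labels} The following statements hold.
\begin{enumerate}
\item If $\beta\in R^+$ is a nonnegative combination of $\beta_1,\dots,\beta_k\in R^+$, then $\lambda(\beta)=\lambda(\beta_i)$ for some $i$. The same holds for $\lambda^*$.
\item If $R=\Phi$, then $\lambda$ and $\lambda^*$ are injective on the simple roots.
\item If $f$ is compatible with a parabolic subgroup $U$ of rank two, then exactly two elements $p$ with $f(p)=1$ have $\Inv(p)\cap\Phi_U\ne\emptyset$.
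\item Suppose in addition that $U$ is of type $A_2$, with positive roots $\alpha,\beta,\alpha+\beta\in R$. Then $\lambda(\alpha)\ne\lambda(\beta)$, $\lambda^*(\alpha)\ne\lambda^*(\beta)$, and
\[
\lambda(\alpha+\beta)=\lambda(\alpha)\iff\lambda^*(\alpha+\beta)=\lambda^*(\beta).
\]
\end{enumerate}
\end{lem}

\begin{proof} (i) For any $p$, some $p^{-1}\beta_i$ has the same sign as $p^{-1}\beta$.

(ii) There are $m$ elements with $f=1$. None of them is $e$, so each has a simple root in its inversion set. Thus $\lambda$ maps the $m$ simple roots onto these $m$ elements. By (\ref{eqn:halves}), the element with $f=N$ has inversion set $\Phi^+$, so it is $w_0$. Hence each of the $m$ elements with $f=N-1$ omits a simple root from its inversion set, and the same argument applies to $\lambda^*$.

(iii) The $U$-class of $e$ has $f_U=0$. By (\ref{eqn:quotient}), it contains exactly $m-2$ of the $m$ elements with $f=1$.

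(iv) Put $\gamma=\alpha+\beta$. The six $U$-classes $X_0,\dots,X_5$ correspond to the sets
\[
\emptyset,\quad\{\alpha\},\quad\{\alpha,\gamma\},\quad\{\alpha,\gamma,\beta\},\quad\{\gamma,\beta\},\quad\{\beta\}.
\]
By (\ref{eqn:inherit}), the statistic $f_U$ takes the values $0,1,2$ on each of the triples $\{X_0,X_1,X_2\}$, $\{X_5,X_0,X_1\}$ and $\{X_4,X_5,X_0\}$. So its values on $X_0,\dots,X_5$ are
\begin{equation}\label{eqn:hexagon}
(0,1,2,3,1,2)\qquad\text{or}\qquad(0,2,1,3,2,1).
\end{equation}
A class other than $X_0$ contains one element with $f=1$ if $f_U=1$, and none otherwise. A class other than $X_3$ contains one element with $f=N-1$ if $f_U=2$, and none otherwise. In the first case of (\ref{eqn:hexagon}), we read off
\[
\lambda(\alpha)\ne\lambda(\gamma)=\lambda(\beta),\qquad\lambda^*(\alpha)=\lambda^*(\gamma)\ne\lambda^*(\beta).
\]
In the second case $\alpha$ and $\beta$ are interchanged.
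\end{proof}

Assertions (i), (ii) and (iv) are symmetric in $\lambda$ and $\lambda^*$. We may thus interchange the two labelings in any argument that uses only these assertions.

If $W$ is irreducible of rank at least three, then a parabolic subgroup of rank two has at most five positive roots. It follows that every root subsystem of type $A_2$ is the root system of a parabolic subgroup.

\begin{lem}\label{lem:A3} Let $W$ be irreducible of rank at least three. Suppose that $f$ is also compatible with every parabolic subgroup of type $A_2$ whose roots lie in $R$.
\begin{enumerate}
\item Let $\alpha,\beta,\gamma\in R^+$ be the simple roots of a subsystem of type $A_3$, with $\alpha\perp\gamma$. Then exactly one of $\lambda(\alpha+\beta)$ and $\lambda(\beta+\gamma)$ equals $\lambda(\beta)$. The same holds for $\lambda^*$.
\item The set $R$ contains no subsystem of type $D_4$.
\end{enumerate}
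\end{lem}

\begin{proof} (i) Suppose the assertion fails. By Lemma \ref{lem:labels}(i) and (iv), after interchanging the labelings if necessary, we have
\[
\lambda(\alpha+\beta)=\lambda(\alpha),\qquad\lambda(\beta+\gamma)=\lambda(\gamma).
\]
The root $\delta=\alpha+(\beta+\gamma)=(\alpha+\beta)+\gamma$ then has the label $\lambda(\alpha)$ or $\lambda(\gamma)$. By symmetry, assume $\lambda(\delta)=\lambda(\alpha)=\lambda(\alpha+\beta)$. Applying Lemma \ref{lem:labels}(iv) to the two decompositions of $\delta$ gives
\[
\lambda^*(\beta+\gamma)=\lambda^*(\delta)=\lambda^*(\gamma).
\]
Applying it to $\beta+\gamma$ gives $\lambda^*(\beta+\gamma)=\lambda^*(\beta)\ne\lambda^*(\gamma)$, a contradiction.

(ii) Let $\beta,\alpha_1,\alpha_2,\alpha_3\in R^+$ be the simple roots of such a subsystem, with $\beta$ at the central node. By (i), of any two indices $i$, exactly one satisfies $\lambda(\alpha_i+\beta)=\lambda(\beta)$. This is impossible for three indices.
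\end{proof}

\subsection{Additive statistics.}
Let $f$ be additive and compatible with all conjugates of $W_1,\dots,W_m$. Let $a_i^0$ be the element of weight $0$ in $A_i$, and put $g_i=a_i^0\cdots a_1^0$. Replace $A_i$ by $g_i^{-1}A_ig_{i-1}$, and replace $f$ by $w\mapsto f(g_mw)$. After this change, $e$ is the element of weight $0$ in each $A_i$. With $J=S\setminus\{s_m\}$, we then have $f(e)=0$ and
\begin{equation}\label{eqn:additive}
f(au)=\kappa_m(a)+f(u)\qquad(a\in A_m,\ u\in W_J).
\end{equation}
We take $R$ to be the $W$-orbit of $\alpha_{s_1}$.

\begin{lem}\label{lem:additive} Let $m\ge2$, and let $f$ be as above.
\begin{enumerate}
\item The restriction of $f$ to $W_J$ is additive and compatible with all $W_J$-conjugates of $W_1,\dots,W_{m-1}$.
\item Every conjugate of $W_2$ has a root in $\Phi_J$.
\item If $W$ is irreducible and $s_m$ is conjugate to $s_1$, then $w_0s_mw_0\ne s_m$.
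\end{enumerate}
\end{lem}

\begin{proof} (i) Additivity is clear. Put $U=W_J$. Each $U$-class $X$ contains exactly one element $u$ of $U$, and $f(u)\ge f_U(X)$. Both sides of this inequality have the distribution $U(q)$, so equality always holds. Now apply (\ref{eqn:inherit}).

(ii) Of the $m$ elements with $f=1$, exactly $m-1$ lie in $W_J$, and their inversion sets lie in $\Phi_J$. So the assertion follows from Lemma \ref{lem:labels}(iii).

(iii) Put $B=R^+\setminus\Phi_J$. We claim that
\begin{equation}\label{eqn:meets}
w\notin W_J\ \Longrightarrow\ \Inv(w)\cap B\ne\emptyset.
\end{equation}
Indeed, write $w=uy$ with $u\in W_J$ and $e\ne y\in{}^JW$. Then $\alpha_{s_m}\in\Inv(y)$. The root $u\alpha_{s_m}$ lies in $\Inv(w)$, and it lies in $B$ because $s_m$ is conjugate to $s_1$.

Suppose $w_0s_mw_0=s_m$. Then $w_0$ normalizes $W_J$. Let $p\in A_m$ be the element of weight $1$. It is the only element outside $W_J$ with $f=1$, so $\lambda(\beta)=p$ for all $\beta\in B$. Hence $\Inv(pw_0)=\Phi^+\setminus\Inv(p)$ is disjoint from $B$. By (\ref{eqn:meets}) we have $pw_0\in W_J$, and so $pW_J=W_Jw_0$. The inversion set of every element of this coset contains $B$. By (\ref{eqn:additive}), exactly $m-1$ elements of the coset have $f=2$.

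Since $W$ is irreducible, some generator does not commute with $s_m$. So $q^2$ occurs in $W(q)/W_J(q)$, and $A_m$ has an element $a$ of weight $2$. It lies in neither $W_J$ nor $pW_J$. By (\ref{eqn:meets}), there is a root $\beta\in\Inv(a)\cap B$. We have now found $m$ elements with $f=2$ whose inversion sets contain $\beta$. By (\ref{eqn:quotient}) and (\ref{eqn:halves}), there are only $m-1$ such elements, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:AB}.}
In types $D$ and $E$ all roots are conjugate. So are all parabolic subgroups of type $A_2$, since two adjacent edges of the diagram are interchanged by the longest element of a subgroup of type $A_3$. Hence Lemma \ref{lem:A3}(ii) shows that in these types $W_2$ cannot be of type $A_2$, in either part of the theorem.

We first prove (ii). By the preceding remark, $W_2$ is of type $A_1\times A_1$. The roots orthogonal to a given root form an irreducible subsystem, of type $A_5$, $D_6$ or $E_7$. Therefore all pairs of orthogonal roots are conjugate. By Lemma \ref{lem:labels}(iii), orthogonal positive roots have different labels $\lambda$.

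Consider a subsystem of type $D_4$. Its twelve positive roots fall into three sets of four mutually orthogonal roots, so at most three of them share a label. On the other hand, its highest root $\theta$ is a sum of two of its positive roots in four ways, and these sums involve eight distinct roots. By Lemma \ref{lem:labels}(i), at least five of the twelve roots have the label $\lambda(\theta)$. This contradiction proves (ii).

We now prove (i). On $S_n$, the statistic $\maj$ has the required properties by Theorem \ref{thm:FS}(i) and (\ref{eqn:insertion}). On $B_n$, take $W_i=B_i$ and the flag major index $\fmaj=2\maj+\mathsf{neg}$. Here $\mathsf{neg}$ counts the negative letters, and $\maj$ is computed in the order $-1<\cdots<-n<1<\cdots<n$. Put $t_i=(-i,1,\dots,i-1)\in B_i$. By \cite{AR}, each element of $B_n$ is uniquely a product $t_n^{k_n}\cdots t_1^{k_1}$ with $0\le k_i<2i$, and its flag major index is $\sum_i k_i$. So $\fmaj$ is additive.

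A conjugate $U$ of $B_k$ is the group of signed permutations of a $k$-subset of $[n]$. A $U$-class consists of the elements with a given signed subword $\alpha$ on that subset. Applying (\ref{eqn:insertion}) for each choice of signs of the other letters gives the distribution
\[
q^{\fmaj(\alpha)}(1+q)^{n-k}[k+1]_{q^2}\cdots[n]_{q^2}=q^{\fmaj(\alpha)}\frac{B_n(q)}{B_k(q)},
\]
as in \cite[Theorem 3.2]{EFL}. So $\fmaj$ is compatible with $U$.

It remains to exclude the types $H$, $D$ and $F$.

Case 1. $W$ is of type $H_3$ or $H_4$. All generators are conjugate and $w_0$ is central. This contradicts Lemma \ref{lem:additive}(iii).

Case 2. $W$ is of type $D_m$, $m\ge4$. By Lemma \ref{lem:additive}(iii), $m$ is odd and $s_m$ is one of the two end nodes of the fork. We may therefore choose coordinates such that $\Phi=\{\pm e_i\pm e_j\}$ and $\Phi_J=\{e_i-e_j\}$. The subgroup $W_2\subseteq W_J$ is of type $A_1\times A_1$, say with roots $e_1-e_2$ and $e_3-e_4$. Changing the signs of $e_2$ and $e_4$ gives a conjugate with no root in $\Phi_J$. This contradicts Lemma \ref{lem:additive}(ii).

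Case 3. $W$ is of type $F_4$. By the symmetry of the diagram, we may assume that $R$ is the set of long roots. This set is a subsystem of type $D_4$, and all its subsystems of type $A_2$ are conjugate. By Lemma \ref{lem:A3}(ii), $W_2$ is not of type $A_2$.

Suppose $W_2$ is of type $A_1\times A_1$. Then its positive roots are a long root and a short root. The stabilizer of a long root is of type $C_3$, and it is transitive on the short roots orthogonal to that root. Hence all such orthogonal pairs are conjugate. There are $72$ such pairs of positive roots, and each positive root lies in six of them. Since $|\Phi_J^+|\le9$, at most $54$ pairs meet $\Phi_J$. This contradicts Lemma \ref{lem:additive}(ii).

So $W_2$ is of type $B_2$. Since $w_0$ is central, Lemma \ref{lem:additive}(iii) shows that $\alpha_{s_4}$ is short. Hence $\alpha_{s_3}$ is long, $W_3$ is of type $B_3$, and $s_3$ is conjugate to $s_1$ in $W_3$. The longest element of $W_3$ is central in $W_3$. By Lemma \ref{lem:additive}(i) we may apply Lemma \ref{lem:additive}(iii) to $W_3$, which gives a contradiction.
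\qed

\section{Proof of Theorem \ref{thm:rigid}}
The irreducible parabolic subgroups of $S_n$ are the symmetric groups of the subsets of $[n]$. So $\maj$ is compatible with all of them by (\ref{eqn:insertion}). The same holds for $\comaj$, since $\comaj(w)=\maj(w_0ww_0)$, and for the left translates of both statistics. The converse follows from Propositions \ref{pro:type} and \ref{pro:unique} below.

\subsection{The type of the group.}

\begin{pro}\label{pro:type} Let $W$ be irreducible of rank at least three. If a Mahonian statistic on $W$ is compatible with all parabolic subgroups of types $A_1$ and $A_2$, then $W$ is of type $A$.
\end{pro}

\begin{proof} We use the labelings of Section 4, with $R=\Phi$. If $W$ is not of type $A$, its diagram has a subdiagram of type $D_4$, $B_3$ or $H_3$. The first possibility is excluded by Lemma \ref{lem:A3}(ii). In the other two cases we use Lemma \ref{lem:labels}(i), (ii) and (iv) repeatedly.

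Case 1. There are simple roots $\varepsilon=e_1$, $\alpha=e_2-e_1$ and $\beta=e_3-e_2$ of type $B_3$. Put $\gamma=e_2+e_1$. Then $\alpha,\beta,\gamma$ are the simple roots of a subsystem of type $A_3$. Interchanging the labelings if necessary, we may assume that $\lambda(\alpha+\beta)=\lambda(\alpha)$. The root $\beta+\gamma=(\alpha+\beta)+2\varepsilon$ then has the label $\lambda(\alpha)$ or $\lambda(\varepsilon)$. Thus neither $\alpha+\beta$ nor $\beta+\gamma$ has the label $\lambda(\beta)$. This contradicts Lemma \ref{lem:A3}(i).

Case 2. There are simple roots $a,b,c$ of type $H_3$. We take them of unit length, with $\langle a,b\rangle=-\varphi/2$, $\langle b,c\rangle=-1/2$ and $\langle a,c\rangle=0$, where $\varphi=(1+\sqrt5)/2$. The following vectors are positive roots, as is $\delta=b+c$:
\begin{align*}
x_1&=\varphi a+b,& x_2&=\varphi a+\varphi b,& x_3&=a+\varphi b,\\
y_1&=\varphi a+\delta,& y_2&=\varphi a+\varphi\delta,& y_3&=a+\varphi\delta.
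\end{align*}
Using $\varphi^2=\varphi+1$, one checks that each of the pairs
\[
(b,c),\quad(x_1,c),\quad(x_2,\delta),\quad(b,y_2),\quad(x_2,y_3),\quad(x_3,y_2)
\]
has inner product $-1/2$. So Lemma \ref{lem:labels}(iv) applies to each pair.

We may assume that $\lambda(\delta)=\lambda(b)$. Then every $x_i$ and $y_i$ has the label $\lambda(a)$ or $\lambda(b)$. The two roots in each pair have different labels, so the last four pairs give
\[
\lambda(x_2)=\lambda(y_2)=\lambda(a),\qquad\lambda(x_3)=\lambda(y_3)=\lambda(b).
\]
Neither $\delta=b+c$ nor $y_1=x_1+c$ has the label $\lambda(c)$. Hence $\lambda^*(\delta)=\lambda^*(y_1)=\lambda^*(c)$. Since $y_2=y_1+(\varphi-1)\delta$ and $y_3=(\varphi-1)y_1+\delta$, we obtain
\begin{equation}\label{eqn:H3}
\lambda^*(y_2)=\lambda^*(y_3)=\lambda^*(c),\qquad\lambda^*(x_2),\lambda^*(x_3)\in\{\lambda^*(a),\lambda^*(b)\}.
\end{equation}
Now consider the root $\rho=x_2+y_3=x_3+y_2$. If $\lambda(\rho)=\lambda(a)$, then $\lambda^*(y_3)=\lambda^*(\rho)=\lambda^*(x_3)$. If $\lambda(\rho)=\lambda(b)$, then $\lambda^*(x_2)=\lambda^*(\rho)=\lambda^*(y_2)$. Both conclusions contradict (\ref{eqn:H3}).
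\end{proof}

\subsection{Uniqueness on the symmetric group.}
For a word $w$ and a letter $x$ of $w$, let $w\setminus x$ be the word obtained by deleting $x$. The main step is to show that the increments in the insertion lemma cannot be rearranged.

\begin{lem}\label{lem:lines} Let $n\ge4$, and let $f$ be a statistic on $S_n$. Suppose that for every $x\in[n]$ and every ordering $u$ of $[n]\setminus\{x\}$,
\begin{equation}\label{eqn:lines}
\sum_{w\in S_n(u)}q^{f(w)}=q^{\maj(u)}[n]_q.
\end{equation}
Then $f=\maj$.
\end{lem}

\begin{proof} Suppose not. Let $k$ be the least integer for which the sets $\{w:f(w)=k\}$ and $\{w:\maj(w)=k\}$ differ. By the minimality of $k$, their symmetric difference is the union of
\[
X^+:=\{w:f(w)=k<\maj(w)\},\qquad X^-:=\{w:\maj(w)=k<f(w)\}.
\]
On each set $S_n(u)$ in (\ref{eqn:lines}), the statistics $f$ and $\maj$ are injective and have the same range. This gives the following exchange property.
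\begin{itemize}
\item[(a)] For every $w\in X^\pm$ and every letter $x$, there is a word $w'\in X^\mp$ such that $w'\setminus x=w\setminus x$.
\end{itemize}
In particular, $X^+$ is not empty.

Apply (\ref{eqn:lines}) with $u=w\setminus w_n$. If $w$ ends with an ascent, then $\maj(w)=\maj(u)\le f(w)$. If $w$ ends with a descent, then $\maj(w)=\maj(u)+n-1\ge f(w)$. So the words of $X^+$ end with a descent, and the words of $X^-$ end with an ascent. Suppose that the letter $x$ in (a) is one of $w_1,\dots,w_{n-2}$. Then $x$ must move next to $w_n$, since otherwise $w$ and $w'$ would end with the same two letters. This determines $w'$.
\begin{itemize}
\item[(b)] If $x\in\{w_1,\dots,w_{n-2}\}$, then $w'$ is $(w_1,\dots,w_{n-1})\setminus x$ followed by $x$ and $w_n$. These two letters are in increasing order if $w\in X^+$, and in decreasing order if $w\in X^-$.
\end{itemize}
For $w\in X^+$, we have $w_{n-1}>\min(x,w_n)$. Hence $w'$ and $w\setminus x$ have the same descent set. Since $\maj(w')=k$, we obtain
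\begin{equation}\label{eqn:deletions}
\maj(w\setminus w_i)=k\qquad(w\in X^+,\ 1\le i\le n-2).
\end{equation}
This has the following consequence.
\begin{itemize}
\item[(c)] If $w\in X^+$ and $w_{n-3}>w_{n-2}<w_{n-1}$, then $w_{n-3}<w_{n-1}$.
\end{itemize}
Indeed, such a word has descents at $n-3$ and $n-1$, so deleting $w_1$ lowers its major index by $\des(w)\ge2$. If $w_{n-3}>w_{n-1}$, then deleting $w_{n-2}$ lowers the major index by exactly $1$. This contradicts (\ref{eqn:deletions}).

Now take $w\in X^+$ and two distinct letters $x,y\in\{w_1,\dots,w_{n-2}\}$. Apply (b) first with $x$ and then with $y$. The result is a word $v\in X^+$ with
\[
v_{n-3}=w_{n-1},\qquad v_{n-2}=\min(x,w_n),\qquad v_{n-1}=\max(x,y,w_n).
\]
Thus $v_{n-3}>v_{n-2}<v_{n-1}$, and (c) gives
\begin{equation}\label{eqn:v}
v_{n-2}<v_{n-3}<v_{n-1}.
\end{equation}
Since $w_n<w_{n-1}$, the second inequality says that $w_{n-1}<\max(x,y)$. We have proved that in every word $w\in X^+$, at most one of the first $n-2$ letters is smaller than $w_{n-1}$. By (\ref{eqn:v}), the word $v\in X^+$ violates this conclusion.
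\end{proof}

\begin{pro}\label{pro:unique} Let $n\ge3$, and let $f$ be a Mahonian statistic on $S_n$ with $f(e)=0$. If $f$ is compatible with every irreducible parabolic subgroup, then $f=\maj$ or $f=\comaj$.
\end{pro}

\begin{proof} For $n=3$, there are at most two such statistics by (\ref{eqn:hexagon}), so they are $\maj$ and $\comaj$. Let $n\ge4$. For $A\subset[n]$, write $f_A$ for $f_U$, where $U$ is the symmetric group of $A$. This is a statistic on the orderings of $A$, and it vanishes on the increasing one. By (\ref{eqn:inherit}) and induction, $f_A$ is $\maj$ or $\comaj$ whenever $3\le|A|<n$. By (\ref{eqn:insertion}) and (\ref{eqn:inherit}), the same alternative holds for $A$ and for each of its $3$-subsets.

We claim that the same alternative holds for all $(n-1)$-subsets. If $n\ge5$, this is because any two of them share a $3$-subset. Let $n=4$, and write $\lambda_{ij}$ for the label of the root $e_j-e_i$, $i<j$. The proof of Lemma \ref{lem:labels}(iv) shows that, for $i<j<k$, the statistic $f_{\{i,j,k\}}$ is $\maj$ if $\lambda_{ik}=\lambda_{jk}$ and is $\comaj$ if $\lambda_{ik}=\lambda_{ij}$. By Lemma \ref{lem:A3}(i), the pair $(\lambda_{13},\lambda_{24})$ is $(\lambda_{23},\lambda_{34})$ or $(\lambda_{12},\lambda_{23})$. Moreover,
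\[
\lambda_{14}\in\{\lambda_{12},\lambda_{24}\}\cap\{\lambda_{13},\lambda_{34}\},
\]
and the labels $\lambda_{12},\lambda_{23},\lambda_{34}$ are distinct. In the first case $\lambda_{14}=\lambda_{34}$, and all four triples give $\maj$. In the second case $\lambda_{14}=\lambda_{12}$, and all four triples give $\comaj$. This proves the claim.

Replacing $f$ by $w\mapsto f(w_0ww_0)$ if necessary, we may assume that $f_A=\maj$ for all $(n-1)$-subsets $A$. This is the hypothesis (\ref{eqn:lines}), so $f=\maj$ by Lemma \ref{lem:lines}.
\end{proof}

This completes the proof of Theorem \ref{thm:rigid}.

\section{A Byproduct}
We now return to the colored permutation groups, in the notation of \cite{EFL}. A \emph{colored word} has letters $x^t$ with distinct absolute values $x\in[n]$ and with colors $t\in\{0,\dots,r-1\}$. The colored words of length $n$ form $G_{r,n}$. Let $|\pi|$ be the word of absolute values of $\pi$, and let $\col(\pi)$ be the sum of its colors. The flag major index is $\fmaj=r\cdot\maj+\col$, where $\maj$ is computed in the order
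\[
1^{r-1}<\cdots<n^{r-1}<\cdots<1^0<\cdots<n^0.
\]
Let $\alpha$ be a colored word of length $k$ that does not use the value $x$, and let $T(\alpha;x^t)$ be the set of words obtained by inserting $x^t$ into $\alpha$. The form of the insertion lemma used in \cite[Section 3]{EFL} says that $f=\fmaj$ satisfies
\begin{equation}\label{eqn:colored}
\sum_{\pi\in T(\alpha;x^t)}q^{f(\pi)}=q^{f(\alpha)+t}\,[k+1]_{q^r}.
\end{equation}
This identity determines the flag major index, up to the way letters are compared and the direction of reading.

\begin{cor} Let $n\ge4$. Let $f$ be an integer-valued function on colored words that vanishes on the empty word and satisfies (\ref{eqn:colored}) for all $\alpha$ and $x^t$. Then there is a relation $\prec$ on the colored letters, which linearly orders the letters of each colored word, such that
\[
f=r\cdot\maj_\prec+\col\qquad\text{or}\qquad f=r\cdot\comaj_\prec+\col.
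\]
\end{cor}

\begin{proof} Fix a color for each $x\in[n]$, and put $g=(f-\col)/r$ on the words in these $n$ letters. Iterating (\ref{eqn:colored}) shows that $g$ satisfies (\ref{eqn:insertion}) in place of $\maj$, for every subword $\alpha$ including the empty one. By Theorem \ref{thm:rigid}, on words of length $n$ the statistic $g$ is $\maj$ or $\comaj$ with respect to some linear order of the $n$ letters. By (\ref{eqn:insertion}), the same formula holds on shorter words.

The order of two letters is read from the values of $f$ on the two words they form. So it does not depend on the colors of the other letters, and this defines $\prec$. The choice between $\maj$ and $\comaj$ is read from the words on any three of the letters. Since $n\ge4$, this choice is unchanged when one letter is recolored. Hence it is the same for all colorings.
\end{proof}

Theorem \ref{thm:signed} also applies to colored permutations. For a composition $\mu=(\mu_1,\dots,\mu_p)$ of $n$, cut $(1,\dots,n)$ into consecutive words of lengths $\mu_1,\dots,\mu_p$. Let $Q_\mu\subseteq S_n$ be the set of permutations containing each of these words as a subsequence. Then
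\[
H_{r,n}(\mu):=\{\pi\in G_{r,n}:|\pi|\in Q_\mu\}
\]
is a system of coset representatives of $S_{\mu_1}\times\cdots\times S_{\mu_p}$ in $G_{r,n}$. The compositions with at most one part greater than $1$ are treated in \cite[Theorem 2.5]{EFL}. The one-dimensional characters of $G_{r,n}$ are $\chi_{\epsilon,h}(\pi)=\epsilon^{\inv(|\pi|)}\zeta^{h\cdot\col(\pi)}$, where $\epsilon=\pm1$ and $\zeta$ is a primitive $r$th root of unity.

\begin{cor} Define polynomials $M_\mu$ by $M_\emptyset=1$ and, for $\mu$ of size $n\ge1$,
\[
M_\mu(q)=\sum_{i=1}^p\big(\epsilon^{n-1}q\big)^{\mu_{i+1}+\cdots+\mu_p}\,M_{(\mu_{i+1},\dots,\mu_p,\mu_1,\dots,\mu_{i-1},\mu_i-1)}(q),
\]
where a zero part is discarded. Then for every composition $\mu$ of $n$,
\[
\sum_{\pi\in H_{r,n}(\mu)}\chi_{\epsilon,h}(\pi)q^{\fmaj(\pi)}=M_\mu(\zeta^hq)\prod_{i=1}^n[r]_{(\zeta^hq)^i}.
\]
\end{cor}

\begin{proof} The set $Q_\mu$ is a parabolic quotient of $S_n$. The cycle $\tau$ in (\ref{eqn:cycle}) lies in $Q_\mu$ if and only if $j=\mu_1+\cdots+\mu_i$ for some $i$. In that case $\tau^{-1}$ rotates the blocks of $\mu$ and sends the last letter of the $i$th block to $n$. Moreover, $\inv(\tau)=j(n-j)\equiv(n-1)(n-j)\pmod2$. Theorems \ref{thm:FS}(i) and \ref{thm:signed}(ii) therefore give
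\[
\sum_{w\in Q_\mu}\epsilon^{\inv(w)}q^{\maj(w)}=M_\mu(q).
\]
By \cite[Theorem 5.1]{EFL}, for every $w\in S_n$,
\[
\sum_{|\pi|=w}\chi_{\epsilon,h}(\pi)q^{\fmaj(\pi)}=\epsilon^{\inv(w)}(\zeta^hq)^{\maj(w)}\prod_{i=1}^n[r]_{(\zeta^hq)^i}.
\]
Summing over $w\in Q_\mu$ proves the result.
\end{proof}

For example, if $\epsilon=-1$ then $M_{(2,1)}=1+q-q^2$ and $M_{(2,2)}=(1+q^2)(1+q-q^2)$.

\section{Two Remarks}
The proof of Theorem \ref{thm:FS}(ii) allows some variation. It uses only the finiteness of $W_{m-1}$, so it also applies to the irreducible affine Weyl groups. Moreover, at any level one may take the shortest coset representatives instead of $T_i$, and replace (\ref{eqn:Psi}) by $\Psi(dv)=d\,\Psi(v)$. For $B_n$ or $D_n$, number the generators of $S_n$ first and make this change at the last level only. The resulting statistics are the negative major indices, whose equidistribution on descent classes is proved in \cite{Biagioli}.

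Some features of the classical theory are not claimed for $\Maj$. It depends on the numbering of $S$. On $B_3$ it differs from the flag major index, since $\Maj(-3,1,2)=3$ while $\fmaj(-3,1,2)=1$. The factors in Theorem \ref{thm:signed}(i) need not be $q$-integers in $\pm q$; for the dihedral group of order $10$ and the sign character, they are $1-q$ and $1+q-q^2+q^3+q^4$. Finally, our proof of Theorem \ref{thm:AB}(i) uses additivity in types $D$, $F$ and $H$. We do not know whether this assumption can be dropped there, as it can in type $E$.

\end{document}
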